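# A Short Proof of the Load Bounds for Cache-Aided Matrix Multiplication Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coded caching lets one broadcast serve several users who have stored different parts of a library. Wan, Sun, Ji, Tuninetti and Caire studied the case where the library consists of matrices and every user wants the product of two of them. They obtained two achievable loads, by row partition and by column partition. For "fat" matrices, they showed that the first is within a factor of 2 of the best load under uncoded placement. This paper gives a short, self-contained proof of all three results. Both achievable loads follow from one factorization of a matrix product. The converse counts libraries of unit triangular matrices, for which a product determines both of its factors. It needs no genie, no entropy computation and no earlier caching converse. It is also stronger than the original: it holds for every matrix shape and every field, and it reduces the factor 2 to $2a/(2a-1)$ when the column-row ratio is $a\ge1$.

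## I. Introduction

In the shared-link model of Maddah-Ali and Niesen (MAN) [2], $K$ users fill their caches before their demands are known, and a server then satisfies all demands with one broadcast. If each symbol is stored by $t$ users, a load of $(K-t)/(t+1)$ files suffices. This load is optimal under uncoded placement when there are at least as many files as users [3], [4]. Another proof of that converse appears in [5].

Later work replaced file demands by linear functions of the library [6], [7]. Wan, Sun, Ji, Tuninetti and Caire [1] considered products of two library matrices. Their main results are a row-partition bound, a column-partition bound and an order optimality theorem [1, Theorems 3, 4 and 6]. Their proofs use an entropy analysis of matrix products, separate column schemes for thin and fat matrices, and a genie-aided reduction to the converse of [3], [4]. We know of no later simplification.

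### A. Main Contributions

- We derive both achievable loads from one identity. Applied to horizontal strips it gives the row bound, and applied to whole matrices it gives the column bound, for all shapes at once.
- We prove the converse by the pigeonhole principle, on a family of libraries where each demanded product reveals both factors.
- The same count improves the converse of [1] for fat matrices. It also covers thin matrices, for which [1] asks for a nontrivial converse.

No result of [1], or of any other paper, is assumed.

### B. Paper Organization

Section II contains two facts from linear algebra. Section III recalls the model. Section IV states the results and compares the proofs with earlier ones. Section V proves achievability, and Section VI concludes. The converse is in the Appendix.

### C. Notation Convention

Sets are calligraphic and matrices are bold. We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. A binomial coefficient $\binom{x}{y}$ is zero unless $0\le y\le x$. Constants in $O(\cdot)$ depend only on the parameters $K,N,a$ of Section III.

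## II. Preliminary Results on Matrix Products

The first lemma describes a product with few symbols. The second shows that some products lose no information.

Let $\mathbf A\in\mathbb F_q^{h\times r}$ and $m=\min(h,r)$. By a fixed rule, choose a set $\mathcal J$ of $m$ columns that span the column space of $\mathbf A$, and call this submatrix $\mathbf U$. Expressing the other columns in terms of these, again by a fixed rule, gives $\mathbf A=\mathbf U\mathbf V$. Here $\mathbf V$ has $\mathbf I_m$ in the columns $\mathcal J$ and some $m\times(r-m)$ matrix $\mathbf Q$ in the remaining columns. We call $(\mathcal J,\mathbf U,\mathbf Q)$ the *systematic form* of $\mathbf A$.

Since $m$ equals $h$ or $r$, the matrices $\mathbf U$ and $\mathbf Q$ have $hr$ entries in total. The set $\mathcal J$ can be written with $r$ symbols.

**Lemma 1.** *Let $\mathbf A,\mathbf A'\in\mathbb F_q^{h\times r}$ have systematic forms $(\mathcal J,\mathbf U,\mathbf Q)$ and $(\mathcal J',\mathbf U',\mathbf Q')$. Then $\mathbf A^{\rm T}\mathbf A'$ is determined by $\mathcal J$, $\mathcal J'$ and the three matrices $\mathbf U^{\rm T}\mathbf U'$, $\mathbf Q$, $\mathbf Q'$. The total number of entries of these matrices is*

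$$m^2+2m(r-m)=r^2-(r-h)_+^2 .$$

*Proof.* We have $\mathbf A^{\rm T}\mathbf A'=\mathbf V^{\rm T}(\mathbf U^{\rm T}\mathbf U')\mathbf V'$. ∎

Call a rectangular matrix *unit triangular* if its $(i,j)$ entry is $1$ for $i=j$ and $0$ for $i>j$. The next lemma is the classical uniqueness of the LU factorization [8, Section 3.2].

**Lemma 2.** *If $\mathbf A,\mathbf A'\in\mathbb F_q^{s\times r}$ are unit triangular, then $\mathbf A^{\rm T}\mathbf A'$ determines both $\mathbf A$ and $\mathbf A'$.*

*Proof.* Let $\mathbf u_i$ and $\mathbf v_i$ be the rows of $\mathbf A$ and $\mathbf A'$. They are zero for $i>r$. For $i\le\min(r,s)$, the matrix

$$\mathbf A^{\rm T}\mathbf A'-\sum_{j<i}\mathbf u_j^{\rm T}\mathbf v_j=\sum_{j\ge i}\mathbf u_j^{\rm T}\mathbf v_j$$

has $i$-th row $\mathbf v_i$ and $i$-th column $\mathbf u_i^{\rm T}$. So the rows are recovered one after another. ∎

## III. System Model

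We recall the $(K,N,a)$ problem of [1]. A server holds independent uniform matrices $\mathbf W_1,\dots,\mathbf W_N\in\mathbb F_q^{s\times r}$, where $a=r/s$ is fixed. Put

$$\rho=\min(r,s),\qquad \varphi(x)=a^2-(a-x)_+^2,\qquad B=\rho^2+2\rho(r-\rho)=s^2\varphi(1).$$

The count in Lemma 1 is then $s^2\varphi(h/s)$.

*Placement Phase.* Each of $K$ users stores a function of the library consisting of at most $Mrs$ symbols. We write $\mu=M/N\in[0,1]$. The placement is *uncoded* if each user stores the library entries at a fixed set of positions.

*Delivery Phase.* User $k$ demands $\mathbf W_{d_{k,1}}^{\rm T}\mathbf W_{d_{k,2}}$, and all demands become public. The server broadcasts $L$ symbols.

*Correctness.* Each user must determine its product from its cache and the broadcast. As in [1], no error is allowed, so decoding must succeed for every demand and every realization of the library.

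*Objective.* The optimal load $R^\star$ is the limit inferior, as $\min(q,s)\to\infty$, of the least possible $L/B$. The optimal load under uncoded placement is $R^\star_{\rm u}$.

## IV. Main Results and Discussions

### A. Main Results

Let $c(i)=\frac{K-i}{i+1}$ for $i=0,\dots,K$, and extend $c$ to $[0,K]$ by linear interpolation. Since $c(i)=\frac{K+1}{i+1}-1$, this function is decreasing and convex. It is therefore the lower convex envelope of the points $(i,c(i))$, and $c(K\mu)$ is the MAN load.

For $\ell\in[K]$, put $t_\ell=\lfloor\ell\mu\rfloor$, $\alpha_\ell=t_\ell+1-\ell\mu$, and

$$p_{\ell,i}=\begin{cases}\alpha_\ell\big/\binom{\ell}{i}, & i=t_\ell,\\[2pt] (1-\alpha_\ell)\big/\binom{\ell}{i}, & i=t_\ell+1\le\ell,\\[2pt] 0,&\text{otherwise.}\end{cases}$$

**Theorem 1 (Row-partition bound).** *For all $K,N,a$ and $M$,*

$$R^\star\le R^\star_{\rm u}\le R_{\rm row}:=\min_{\ell\in[K]}\left\lceil\frac K\ell\right\rceil\frac{\binom{\ell}{t_\ell+1}\varphi(p_{\ell,t_\ell})+\binom{\ell}{t_\ell+2}\varphi(p_{\ell,t_\ell+1})}{\varphi(1)}. \tag{1}$$

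This is [1, Theorem 3]. The function $g$ used there satisfies $x^2g(a/x,a/x)=\varphi(x)$, and $\varphi(0)=0$ accounts for the boundary convention.

**Theorem 2 (Column-partition bound).** *Write $t=t_K$, $p=p_{K,t}$ and $p'=p_{K,t+1}$. For all $K,N,a$ and $M$,*

$$R^\star\le R_{\rm col}:=\begin{cases}y,&a\le1,\\[2pt] \dfrac{y+2(a-1)\,c(K\mu)}{2a-1},&a>1,\end{cases} \tag{2}$$

*where*

$$\begin{aligned}y=\sum_{i=0}^{t+1}\binom K{i+1}\Big[\,&p^2\tbinom{K-i}{t-i}\tbinom{K-t}{t-i}+p'^2\tbinom{K-i}{t+1-i}\tbinom{K-t-1}{t+1-i}\\&+2pp'\tbinom{K-i}{t-i}\tbinom{K-t}{t+1-i}\Big].\end{aligned} \tag{3}$$

This is [1, Theorem 4]. To state the converse, let $R_2=2a\,c(K\mu)/\varphi(1)$, which is the load of the multi-request baseline scheme of [1].

**Theorem 3 (Converse bound and order optimality).** *Let $N\ge2K$. For all $q$, $r$ and $s$, every scheme with uncoded placement has*

$$L\ge(B-\rho)\,c(K\mu). \tag{4}$$

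*Consequently, for every $a$,*

$$c(K\mu)\le R^\star_{\rm u}\le R_{\rm row}\le R_2. \tag{5}$$

*In particular, for $a\ge1$,*

$$R^\star_{\rm u}\ge\frac{a}{2a-1}\,c(K\mu)=\frac{R_2}2\ge\frac{R_{\rm row}}2. \tag{6}$$

Statement (6) is [1, Theorem 6], and (5) is stronger. The ratio between the two ends of (5) is $2a/(2a-1)$ for $a\ge1$, which tends to $1$ as $a$ grows. For $a\le1$ the ratio is $2/a$.

### B. High-level Strategies

Both directions attach the cost $c(i)$ to a symbol known to $i$ users. The upper bounds pay this cost for the symbols in Lemma 1. The lower bound shows that it must be paid for the above-diagonal entries of the factors in Lemma 2.

**Example 1.** For $s=2$ and $r=3$,

$$\begin{bmatrix}1&x_1&x_2\\0&1&x_3\end{bmatrix}^{\rm T}\begin{bmatrix}1&z_1&z_2\\0&1&z_3\end{bmatrix}=\begin{bmatrix}1&z_1&z_2\\x_1&x_1z_1+1&x_1z_2+z_3\\x_2&x_2z_1+x_3&x_2z_2+x_3z_3\end{bmatrix}.$$

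The first row and column reveal $z_1,z_2,x_1,x_2$, after which $z_3$ and $x_3$ follow. A user who demands this product is in effect demanding $B-\rho=6$ raw library entries. □

### C. Comparison to Existing Proofs

*Achievability.* The two placements are those of [1], where the grouping of users is taken from [9]. The multicast sums are those of [2]. Our simplification is to use Lemma 1 for both schemes. In [1], a rank factorization compresses the products, and a related one gives the coded placement for fat matrices. The column scheme there has a multi-round delivery for $a\le1$, a further three-step delivery for $a>1$, and a four-case counting lemma. Here one delivery handles all shapes.

*Converse.* In [1], a genie hands each user one factor. A large field makes the other factor recoverable, the genie's matrix is argued to give no further help, and the converse of [3], [4] is then invoked. All four steps are replaced here by one count, which uses the zero-error requirement of the model.

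Ordering the users and discarding what earlier users know is the acyclic argument of index coding [10]. Averaging it over orders and demands is due to [3], [4], and the analogous bound for several files per user is in [11]. We prove the few lines of this that we need. Fixing one factor to a $0/1$ matrix, as in Remark 1, is a familiar device (see, e.g., [12]). To our knowledge, the use of triangular libraries in this problem and the resulting bound (4) are new.

## V. Achievable Schemes

### A. Common Placement and Delivery Rules

*Labels.* Fix $\ell\in[K]$. The numbers $p_{\ell,|\mathcal T|}$ form a probability distribution on the sets $\mathcal T\subseteq[\ell]$, with mean size $\ell\mu$. By symmetry, each $k\in[\ell]$ lies in $\mathcal T$ with probability $\mu$. For $\ell=K$, the identity $\binom K{i+1}=\binom Ki c(i)$ and the linearity of $c$ between integers give

$$\sum_i\binom K{i+1}p_{K,i}=\mathbb E\,c(|\mathcal T|)=c(K\mu). \tag{7}$$

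To *label* $n$ objects, give each nonempty label $\mathcal T\subseteq[\ell]$ to $\lfloor np_{\ell,|\mathcal T|}\rfloor$ of them, and give the label $\emptyset$ to the rest. The number of objects labeled $\mathcal T$ depends only on $|\mathcal T|$ and equals $np_{\ell,|\mathcal T|}+O(1)$. User $k$ stores the objects whose label contains $k$. These are at most a fraction $\mu$ of all the objects.

**Lemma 3 (MAN delivery).** *For $k\in[\ell]$ and $\mathcal T\subseteq[\ell]$, let $F_{k,\mathcal T}$ be a string of $\lambda_{|\mathcal T|}$ symbols that every user in $\mathcal T$ can compute. Then a broadcast of $\sum_i\binom{\ell}{i+1}\lambda_i$ symbols lets each user $k$ learn $F_{k,\mathcal T}$ for all $\mathcal T$.*

*Proof.* Send $\sum_{j\in\mathcal S}F_{j,\mathcal S\setminus\{j\}}$ for every nonempty $\mathcal S\subseteq[\ell]$. If $k\in\mathcal T$, user $k$ already knows $F_{k,\mathcal T}$. Otherwise, it knows every other term of the sum for $\mathcal S=\mathcal T\cup\{k\}$. ∎

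### B. Row-partition Scheme: Proof of Theorem 1

*Placement phase.* Fix $\ell$. Split the users into $\lceil K/\ell\rceil$ groups of size $\ell$, adding dummy users if necessary, and number each group by $[\ell]$. Label the $s$ rows, in the same way in every matrix. This placement is uncoded and uses at most $\mu Nrs=Mrs$ symbols per user.

*Delivery phase.* Serve each group separately. If user $k$ demands $\mathbf A^{\rm T}\mathbf A'$, write

$$\mathbf A^{\rm T}\mathbf A'=\sum_{\mathcal T}\mathbf A_{\mathcal T}^{\rm T}\mathbf A'_{\mathcal T},$$

where the subscript selects the rows labeled $\mathcal T$. Let $F_{k,\mathcal T}$ be the description of $\mathbf A_{\mathcal T}^{\rm T}\mathbf A'_{\mathcal T}$ given by Lemma 1, including the two index sets. Every user in $\mathcal T$ can compute it. Since $\varphi$ is Lipschitz, its length is

$$\lambda_{|\mathcal T|}=s^2\varphi(p_{\ell,|\mathcal T|})+O(s).$$

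Apply Lemma 3 to each group and divide by $B=s^2\varphi(1)$. As $s\to\infty$, only the terms $i=t_\ell$ and $i=t_\ell+1$ remain. Minimizing over $\ell$ gives (1). ∎

### C. Column-partition Scheme: Proof of Theorem 2

*Placement phase.* Take $\ell=K$, and put each $\mathbf W_n$ in systematic form $(\mathcal J_n,\mathbf U_n,\mathbf Q_n)$. Label the $\rho$ columns of $\mathbf U_n$ and, separately, the $r-\rho$ columns of $\mathbf Q_n$, in the same way for every $n$. These two matrices have $rs$ entries together, so each user stores at most $Mrs$ symbols.

*Delivery phase.* Broadcast all the sets $\mathcal J_n$, using $O(s)$ symbols. By Lemma 1, user $k$ now needs only the matrices $\mathbf U^{\rm T}\mathbf U'$, $\mathbf Q$ and $\mathbf Q'$ of its demanded pair. Let $F_{k,\mathcal T}$ consist of

- the entries of $\mathbf U^{\rm T}\mathbf U'$ that are inner products of two columns whose labels have intersection $\mathcal T$, and
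- the columns of $\mathbf Q$ and $\mathbf Q'$ labeled $\mathcal T$.

Every user in $\mathcal T$ can compute this string. By symmetry its length depends only on $i=|\mathcal T|$, and it equals

$$\lambda_i=\rho^2\Pr\big(\mathcal T_1\cap\mathcal T_2=[i]\big)+2\rho(r-\rho)\,p_{K,i}+O(s),$$

where $\mathcal T_1,\mathcal T_2$ are independent sets drawn from the label distribution.

There are $\binom{K-i}{u-i}\binom{K-u}{v-i}$ ordered pairs of subsets of $[K]$ with sizes $u,v$ and intersection $[i]$. The probability above is therefore the bracket in (3), the two mixed-size terms being equal by symmetry. Lemma 3 and (7) give

$$L=\rho^2y+2\rho(r-\rho)\,c(K\mu)+O(s).$$

Dividing by $B=\rho^2+2\rho(r-\rho)$ and letting $s\to\infty$ gives both cases of (2). ∎

## VI. Conclusions

The row bound, the column bound and the order optimality theorem of [1] follow from two elementary factorizations. The systematic form describes any product with about $B$ symbols. The LU factorization shows that a product can force a user to learn about $B$ raw library entries. For $N\ge2K$ and uncoded placement, the MAN load is thus a lower bound for every matrix shape, and it is asymptotically tight as $a\to\infty$. These arguments do not determine the exact load for fixed $a$.

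## Appendix: Proof of Theorem 3

### A. Converse

Fix a scheme with uncoded placement. For each of the $Nrs$ library positions $e$, let $\mathcal T_e$ be the set of users who store it. The cache constraint says that the average of $|\mathcal T_e|$ is at most $K\mu$.

Choose, independently and uniformly at random:

1. demands made of $2K$ distinct matrix indices;
2. an order of the rows and an order of the columns, common to all matrices;
3. an order of the users.

Diagonals are taken with respect to the second choice. Lemma 2 still applies, because reordering the rows of both factors leaves their product unchanged, and reordering their columns only permutes its entries.

Call a position $e$ *free for user $k$* if

- (a) it lies in one of the two matrices demanded by $k$;
- (b) it lies above the diagonal;
- (c) it is stored neither by $k$ nor by any user before $k$.

The demands are disjoint, so a position is free for at most one user. Let $\Phi$ be the total number of free positions.

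*Step 1: $L\ge\Phi$ for every outcome.* Consider the $q^\Phi$ libraries that have $1$ on all diagonals, arbitrary values at the free positions, and $0$ elsewhere. All their matrices are unit triangular.

Take two different such libraries, and let $k$ be the first user who has a free position at which they differ. Every position at which they differ is free for $k$ or for a later user. By (c), user $k$ stores none of these positions, so its cache is the same for both libraries. By (a) and Lemma 2, its demanded product is not the same. The two broadcasts must therefore differ. Hence $q^L\ge q^\Phi$.

*Step 2: the mean of $\Phi$.* Fix $e$ and $k$. The events (a), (b) and (c) are independent.

- Event (a) has probability $2/N$.
- Each matrix has $\sum_{i=1}^{\rho}(r-i)=(B-\rho)/2$ positions above the diagonal, so (b) has probability $(B-\rho)/(2rs)$.
- Event (c) is impossible if $k\in\mathcal T_e$. Otherwise it says that $k$ comes first in $\mathcal T_e\cup\{k\}$, which has probability $1/(|\mathcal T_e|+1)$.

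Sum over the $K-|\mathcal T_e|$ users outside $\mathcal T_e$, and then over $e$. Since $c$ is convex and decreasing,

$$L\ge\mathbb E\,\Phi=(B-\rho)\cdot\frac1{Nrs}\sum_e c(|\mathcal T_e|)\ge(B-\rho)\,c(K\mu).$$

This proves (4). Since $\rho/B\to0$, it follows that $R^\star_{\rm u}\ge c(K\mu)$.

### B. Achievability

Theorem 1 gives $R^\star_{\rm u}\le R_{\rm row}$. Take $\ell=K$ in (1), and use $\varphi(x)\le2ax$ together with (7):

$$R_{\rm row}\le\frac{2a}{\varphi(1)}\sum_i\binom K{i+1}p_{K,i}=R_2 .$$

This completes (5). For $a\ge1$ we have $\varphi(1)=2a-1\ge a$, so (6) follows. ∎

**Remark 1 (The original constant).** If only (6) is wanted, Lemma 2 can be dropped and $N\ge K+1$ suffices. Draw distinct indices $d_0,\dots,d_K$ and an order of the users. Let user $k$ demand $\mathbf W_{d_0}^{\rm T}\mathbf W_{d_k}$, and fix $\mathbf W_{d_0}=[\,\mathbf I_s\ \ \mathbf 0\,]$. The product is then $\mathbf W_{d_k}$ followed by zero rows. Call a position free for $k$ if it lies in $\mathbf W_{d_k}$ and satisfies (c), and set all remaining entries to zero. The same two steps give $L\ge rs\,c(K\mu)=B\,R_2/2$. □
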